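# Hölder stably determining almost every time-dependent electromagnetic potential of the Schrödinger equation from local boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a space and time dependent electromagnetic potential, of finite Sobolev regularity, from the Dirichlet-to-Neumann map of the Schrödinger equation. Inputs and observations are confined to the same open piece of the boundary, and the time span is arbitrary. We prove that almost every potential has its electromagnetic field Hölder stably determined, among all potentials obeying an a priori bound, wherever this piece is visible. This covers a strictly convex domain observed from an arbitrarily small patch, and any compact Riemannian manifold observed from its whole boundary. We also prove that a Baire generic potential is determined up to gauge from any patch, on any compact connected manifold. Nothing is assumed about trapping, about ray transforms, or about the values of the coefficients near the boundary.

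## 1. Introduction

### 1.1. Statement of the problem

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$, with interior $M^\circ$ and nonempty boundary. We regard it as a domain in a closed connected manifold $(N,g)$. For a Euclidean domain, $N$ is a large flat torus. Fix $T>0$ and a nonempty open set $\Gamma\subset\partial M$, and consider
$$
\begin{cases}P_{A,q}u:=(i\partial_t+\Delta_A+q)u=0&\text{in }Q:=(0,T)\times M^\circ,\\ u(0,\cdot)=0&\text{in }M,\\ u=f&\text{on }\Sigma:=(0,T)\times\partial M.\end{cases}\tag{1.1}
$$
Here $\Delta_Au=\Delta u+2i\langle A,du\rangle+i(\operatorname{div}A)u-|A|^2u$. The one-form $A$ and the function $q$ are real, and for a fixed integer $k$,
$$(A,q)\in\mathcal X:=H^{k+1}(Q;T^*M)\times H^k(Q).$$
The local Dirichlet-to-Neumann (DN) map is
$$\Lambda_{A,q}f:=(\partial_\nu+iA(\nu))u|_{(0,T)\times\Gamma},\qquad f\in C_0^\infty((0,T)\times\Gamma).$$
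We measure it in the weak norm $\|\Lambda\|:=\sup|\langle\Lambda f,f'\rangle_{L^2(\Sigma)}|$, the supremum being over such $f,f'$ in the unit ball of $H^3(\Sigma)$.

Put $\mathcal A:=A-q\,dt$. Conjugating $P_{A,q}$ into $e^{-i\phi}P_{A,q}e^{i\phi}$ replaces $\mathcal A$ by $\mathcal A+d_{t,x}\phi$, and leaves the DN map unchanged if $\phi$ vanishes on $(0,T)\times\Gamma$. We therefore seek the gauge class of $\mathcal A$, or the electromagnetic field $\mathcal F:=d_{t,x}\mathcal A$.

### 1.2. Earlier results

Eskin [E] proved uniqueness for time-dependent potentials in Euclidean domains, with data on the whole outer boundary. Kian and Soccorsi [KS] obtained Hölder stability from the full DN map. Kian and Tetlow [KT] extended this to simple manifolds, and Tetlow [Te] treated connections under geometric hypotheses. The recent scattering result of Jia [J] concerns a class of non-trapping metrics. These works recover integrals of the coefficients along complete geodesics, and then invert a ray transform.

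With observation on an arbitrary patch, Bellassoued and Ben Fraj [BB] proved stability of logarithmic type for coefficients known near the whole boundary. See [LLZ] for a nonlinear equation.

Two general methods dispense with geometric hypotheses: boundary control [KKL], and the recently announced solution of the smooth anisotropic Calderón problem [O]. Both concern time-independent coefficients. An obstacle to extending them is that unique continuation for (1.1) holds for coefficients of Gevrey class 2 in time [FLL], but fails locally for some smooth complex potentials [LZ].

For (1.1) with unrestricted time dependence, we know of no uniqueness theorem on a general manifold, even with full data. Nor do we know of one for a ball observed from a small patch, when the coefficients are unknown near the boundary.

### 1.3. Main results

A *line of sight* is a unit speed geodesic $\gamma:[0,\ell]\to M$, $\ell\ge0$, such that:

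- $\gamma(0)\in\Gamma$ and $\gamma'(0)$ points strictly inward;
- $\gamma((0,\ell))\subset M^\circ$, and $\gamma$ is transversal to $\partial M$ at $\gamma(\ell)$ if $\gamma(\ell)\in\partial M$;
- $\gamma$ is minimizing in $N$, and remains so when slightly prolonged at both ends.

Its endpoint $\gamma(\ell)$ is then called *visible*.

Next we describe the potentials to which the stability estimate applies. Set
$$\tau:=\frac1{40n},\qquad\sigma:=\frac{\tau}{4n+4}.$$
Fix finitely many charts of $N$, compact subsets $K_i$ of them whose interiors cover $N$, and cutoffs $\chi_i$ supported in the charts and equal to $1$ near $K_i$. In each chart, with $a$ extended by zero outside $Q$, let
$$T_ha(t,x,\zeta):=c_nh^{-3n/4}\int e^{(i\zeta\cdot y-|y|^2/2)/h}(\chi_ia)(t,x+y)\,dy,\qquad c_n:=2^{-n/2}\pi^{-3n/4}.$$
This is the FBI transform of $\chi_ia(t,\cdot)$, normalized to be an isometry from $L^2(\mathbb R^n)$ into $L^2(\mathbb R^{2n})$, see [Ma].

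An *$h$-cell* is a ball of radius $h^\sigma$ in $\mathbb R^{2n+1}$ whose center satisfies $x\in K_i$, $|\zeta|_g=2$, $(t,x)\in Q$ and $\operatorname{dist}((t,x),\partial Q)\ge h^{\sigma/2}$. For $h\in\{2^{-j}\}$, put
$$\varrho_h(q):=h^{-k-\tau}\inf_{h\text{-cells }\mathcal C}\|T_hq\|_{L^2(\mathcal C)}.$$
We call $q\in H^k(Q)$ *rough* if $\liminf_{h\to0}\varrho_h(q)>0$, and *weakly rough* if $\limsup_{h\to0}\varrho_h(q)>0$. Informally, a rough function is nowhere, and in no spatial direction, much smoother than $H^k$.

Throughout the article, $k$ is any integer above a threshold $k_0(n)$. The subscript $j$ refers to the pair $(A_j,q_j)$.

**Theorem 1.1.** *There is $\vartheta=\vartheta(n,k)>0$ with the following property. Let $(A_1,q_1)\in\mathcal X$ with $q_1$ rough, let $K\subset M$ be a compact set of visible points, and let $M_0>0$. Then there is $C>0$ such that every $(A_2,q_2)\in\mathcal X$ of norm at most $M_0$ satisfies*
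$$\|\mathcal F_1-\mathcal F_2\|_{L^\infty((0,T)\times K)}\le C\|\Lambda_1-\Lambda_2\|^{\vartheta}.\tag{1.2}$$
*More precisely, each line of sight $\gamma$ has a neighborhood $O$ in $M$ on which*
$$\|\mathcal A_1-\mathcal A_2-d_{t,x}\phi\|_{C^1((0,T)\times O)}\le C_\gamma\|\Lambda_1-\Lambda_2\|^\vartheta\tag{1.3}$$
*for some real $\phi$ vanishing on $\Sigma$ near $\gamma(0)$. If $q_1$ is only weakly rough, these conclusions hold whenever $\Lambda_1=\Lambda_2$.*

Roughness is the typical situation. Let $(e_j)$ be a real orthonormal eigenbasis of $-\partial_t^2-\Delta$ on $(\mathbb R/2T\mathbb Z)\times N$, with eigenvalues $\lambda_j$. For independent standard normal variables $X_j$, the Gaussian field
$$\mathfrak q:=\sum_j(1+\lambda_j)^{-k'/2}X_je_j,\qquad k':=k+\tfrac12(n+1+\sigma),$$
lies almost surely in $H^k$, by Weyl's law.

**Theorem 1.2.** *For every $q_0\in H^k(Q)$ and $c>0$, the potential $q_0+c\,\mathfrak q$ is almost surely rough. In particular, rough potentials are prevalent in $H^k(Q)$ in the sense of* [HSY]. *Weakly rough potentials form a residual set.*

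**Corollary 1.3.** *For every $A_1$ and almost every $q_1$, the estimate (1.2) holds with $K=M$ in each of the following cases:*

*(a) $M\subset\mathbb R^n$ is strictly convex and $\Gamma$ is arbitrary;*

*(b) $(M,g)$ is arbitrary and $\Gamma=\partial M$.*

*In case (a), if moreover $\operatorname{div}A_1=\operatorname{div}A_2$ in $Q$ and $A_1=A_2$ on $\Sigma$, then for some $\vartheta'(n,k)>0$,*
$$\|A_1-A_2\|_{L^\infty(Q)}+\|q_1-q_2\|_{L^\infty(Q)}\le C\|\Lambda_1-\Lambda_2\|^{\vartheta'}.$$

For uniqueness, visibility can be dropped as well.

**Theorem 1.4.** *Let $(M,g)$, $\Gamma$ and $T$ be arbitrary. There is a residual set $\mathcal G\subset\mathcal X$ with the following property. If $(A_1,q_1)\in\mathcal G$, $(A_2,q_2)\in\mathcal X$ and $\Lambda_1=\Lambda_2$, then $P_2\Theta=\Theta P_1$ for a function $\Theta\in C^2(\overline Q)$ with $|\Theta|=1$ in $Q$ and $\Theta=1$ on $(0,T)\times\Gamma$.*

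### 1.4. Comments and outline

Only the first pair is subject to a genericity condition, and the exponent $\vartheta$ does not depend on the geometry. The constant $C$ depends on $q_1$ through its norm and the lower bound on $\varrho_h(q_1)$ for small $h$. Adding an $H^{k+1}$ function changes $\varrho_h$ by $O(h^{1-\tau})$. Hence one fixed rough $q_*$, however small, makes (1.2) uniform for all $q_1=q_*+q$ with $q$ in a ball of $H^{k+1}(Q)$.

The results have limits. A smooth $q_1$ is not rough, so we do not settle the problem for all pairs of potentials. Stability is proved only on the visible set. In case (b) it concerns the fields and not the Aharonov–Bohm fluxes. Finally, our threshold $k_0(n)$ is of order $n^2$.

The proof uses the fine structure of $q_1$ as a family of weak mirrors. A wave packet sent from $\Gamma$ is partly reflected at an interior point and returns to $\Gamma$. The echo is the product of an unknown reflection coefficient and of a phase accumulated along the way. Viewing one mirror under several angles eliminates the coefficient. What remains are functional equations for the integrals of the potentials between $\Gamma$ and the mirror, and these equations are rigid.

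Comparing images of one reflector to find the background is the semblance principle of exploration seismology, usually studied in the single scattering approximation [SS, HHS]. Backscattering has also been used to recover statistical parameters of rough random potentials [LPS]. Here the full nonlinear DN map is treated, and the potential itself is recovered.

Section 2 deals with the forward problem, and Section 3 with geometric optics (GO) solutions. The echo is computed in Section 4. Theorem 1.1 is proved in Section 5, Theorem 1.2 and Corollary 1.3 in Section 6, and Theorem 1.4 in Section 7.

## 2. Analysis of the forward problem

### 2.1. Well-posedness

Put $m:=k-n-2$, so that $H^k(Q)\subset C^m(\overline Q)$. Coefficients are extended to $(0,T)\times N$ by a fixed bounded linear extension operator acting in $x$ only, and then extended in time. Unless a Sobolev norm is displayed, Sections 2–4 use only $C^m$ bounds on $A$ and $q$.

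We recall [KS, Proposition 2.1 and Lemma 2.1], whose Galerkin proofs apply on manifolds, see [KT]. Problem (1.1) has a unique solution in $H^1_tL^2\cap L^2_tH^2$, of norm at most $C\|f\|_{H^3}$. For $F\in H^1_tL^2$ with $F(0)=0$, the problem $Pu=F$ with zero initial and boundary data has a unique solution $u=:\mathbf GF$, and
$$\|u\|_{C_tH^2}+\|u\|_{C^1_tL^2}\le C\|F\|_{H^1_tL^2},\qquad\|u\|_{C_tL^2}\le\|F\|_{L^1_tL^2}.\tag{2.1}$$
The same holds backward in time. Differentiating the Galerkin scheme in time gives the usual higher regularity. In particular, solutions of (1.1) lie in $C^2_tH^2$, and solutions are smooth when the coefficients and data are smooth and the data vanish for early times.

Green's formula, applied to a forward and a backward solution, gives
$$\|\Lambda_1-\Lambda_2\|\le C(\|A_1-A_2\|_\infty+\|q_1-q_2\|_\infty).\tag{2.2}$$

### 2.2. Rescaling and splitting of the coefficients

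For small $h>0$ we set
$$\rho:=h^{1/2-\tau},\qquad\mu:=\rho/h,\qquad\delta:=\rho^3/h=h^{1/2-3\tau},\qquad b:=h^{1/8}.$$
A quantity is *negligible* if it is $O(h^{N_0})$ with $N_0$ as large as we wish, provided enough terms are kept in our expansions. Exponents $C_n$ depend only on $n$.

We mollify in $(t,x)$, chart by chart, at scale $\mu^{-1}$, using a compactly supported real kernel whose moments of orders $1,\dots,m$ vanish. This splits each coefficient as $a=a^\flat+a^\sharp$, with
$$\|a^\flat\|_{C^j}\le C_j\,\mu^{\max(j-m,0)},\qquad\|a^\sharp\|_{C^1}\le C\mu^{1-m}.$$
Since $\mu^{-2}=h^{1+2\tau}$, we may fix $k_0(n)$ so that, for the finitely many $C_n$ below,
$$h^{-C_n}\mu^{2(1-m)}+h^{5m/4-C_n}\le Ch^{k+n+3},\qquad m\ge10.\tag{2.3}$$

Given a time $t$, we write nearby times as $t+hs$, with $s$ in a fixed bounded interval. Then $h^2P_{A,q}$ becomes
$$L=ih\partial_s+h^2\Delta_A+h^2q.$$
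Let $L^\flat$ be the same operator with coefficients $(A^\flat,q^\flat)$, and let $R:=L-L^\flat$.

### 2.3. Finite speed of propagation at fixed energy

Let $\kappa\in[1/2,2]$ and $Z:=ih\partial_s-\kappa^2$. The next lemma will spare us from following packets after they hit the boundary.

**Lemma 2.1.** *Let $x_*\in M$. Let $F$ be smooth, supported away from $\partial M$ and in $\{2\kappa s\ge b,\ \operatorname{dist}(\cdot,x_*)\le b/5\}$, with $\sup_s\|Z^jF\|_{L^2}\le C_jh^{j/3}$ for all $j$. Let $L^\flat u=F$, with $u=0$ on $\partial M$ and for $s\le0$. Then $u$ and $du$ are negligible in $L^2$ on the set $\{\operatorname{dist}(\cdot,x_*)\ge2\kappa s-b/4\}$.*

*Proof.* Write $D:=h(d+iA^\flat)$. Commuting with $Z$ applies $ih^2\partial_t$ to the coefficients, and $h^2\mu\le h$. Hence
$$|L^\flat Z^ju-Z^jF|\le C\sum_{i<j}h^{1+j-i}(|Z^iu|+|DZ^iu|).\tag{2.4}$$
For $w$ vanishing on $\partial M$ and a real Lipschitz weight $\Omega$, integration by parts at fixed $s$ gives
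$$\int\Omega(|Dw|^2-\kappa^2|w|^2)=\operatorname{Re}\int\overline w\big(\Omega(Zw+h^2q^\flat w-L^\flat w)-h\langle d\Omega,Dw\rangle\big).\tag{2.5}$$

Put $x_j:=h^{-j/3}\sup_s\|Z^ju\|$ and $y_j:=h^{-j/3}\sup_s\|DZ^ju\|$. The energy estimate, (2.4), and (2.5) with $\Omega=1$ yield
$$x_j\le Ch^{-1}+Ch^{2/3}\sum_{i<j}(x_i+y_i),\qquad y_j\le C(1+x_j+x_{j+1})+Ch\sum_{i<j}(x_i+y_i).$$
Summing and absorbing, we get $x_j\le C_jh^{-1}$ for all $j$.

Fix $N_0$ and let $\varphi:=\Upsilon(\operatorname{dist}(\cdot,x_*)-2\kappa s)$. Here $\Upsilon$ is smooth and nondecreasing, vanishes on $(-\infty,-4b/5]$, equals $N_0|\log h|$ on $[-b/4,\infty)$, and satisfies $|\Upsilon^{(j)}|\le Cb^{-j}|\log h|$. Both $\varphi$ and $\Upsilon'$ vanish on the support of $F$.

The vector $w:=(h^{-j/4}Z^ju)_{0\le j\le J}$ satisfies
$$|Zw|\le h^{1/4}|w|+e_J,\qquad|L^\flat w|\le F_J+Ch(|w|+|Dw|),$$
where $\|e_J\|\le Ch^{J/12-1}$, and $F_J$ is bounded in $L^2$ and supported in $\operatorname{supp}F$. Choose $J$ so that $\|e^\varphi e_J\|\le Ch$, and put $E(s):=\|e^\varphi w\|^2$.

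Taking $\Omega=e^{2\varphi}$ in (2.5) gives $\|e^\varphi Dw\|^2\le C(E+1)$. Next take $\Omega=e^{2\varphi}\Upsilon'$. Since $h^{1/4}\Upsilon'$ and $h(\Upsilon'^2+|\Upsilon''|)$ are bounded, we obtain
$$\int e^{2\varphi}\Upsilon'(|Dw|^2-\kappa^2|w|^2)\le C(E+1).$$
The continuity equation gives
$$E'\le2\int e^{2\varphi}\Upsilon'\big(2|w||Dw|-2\kappa|w|^2\big)+\frac2h\int e^{2\varphi}|w||L^\flat w|.$$
As $2|w||Dw|-2\kappa|w|^2\le\kappa^{-1}(|Dw|^2-\kappa^2|w|^2)$, it follows that $E'\le CE+Ch^{-2}$. Therefore $\|e^\varphi u\|+\|e^\varphi Du\|\le Ch^{-1}$. On the set under consideration $e^\varphi=h^{-N_0}$, which proves the lemma. ∎

## 3. GO solutions

Fix a line of sight $\gamma_0$, of length $\ell_0$. Consider the geodesic segments in $M$ issuing from $\Gamma$ with initial data close to those of $\gamma_0$ and length less than $\ell_0+c$, with $c$ small. All of them are lines of sight. Their final data $(x,\theta)$ form a neighborhood $\mathcal O$ of the lift of $\gamma_0$ in the unit sphere bundle over $M$. We write $\gamma_{x,\theta}$ for the segment ending at $(x,\theta)$. We shall shrink $\mathcal O$ finitely many times, always keeping this form.

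Define, at frozen time $t$,
$$\alpha_A(t,x,\theta):=\int_{\gamma_{x,\theta}}A(t,\cdot),\qquad\beta_q(t,x,\theta):=\int_{\gamma_{x,\theta}}q(t,\cdot).$$
These functions are $C^m$, and vanish when the segment has length zero. If $X$ is the geodesic vector field, then
$$X\alpha_A=A(\theta),\qquad X\beta_q=q.\tag{3.1}$$

### 3.1. Wave packets with prescribed boundary values

We adapt the classical Gaussian packet construction [R, H] to coefficients that oscillate slightly faster than the packet.

Let $\gamma=\gamma_{x,\theta}$ have length $\ell$. Choose coordinates $(r,y')$ around a slight prolongation of $\gamma$, depending smoothly on $(x,\theta)$, such that $\gamma(r)=(r,0)$ and $M=\{r\ge0\}$ near $\gamma(0)$. In space-time we use $r$ and
$$Y:=\Big(s-\frac{r-\ell}{2\kappa},\,y'\Big)\in\mathbb R^n.$$
The curve $Y=0$ describes a particle of speed $2\kappa$ reaching $x$ at $s=0$. Let $\Phi$ be real and affine in $Y$, with $\partial_s\Phi=-\kappa^2$ and $\nabla\Phi=\kappa\gamma'$ on that curve.

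Let $\mathcal S$ be the class of $h$-dependent smooth functions $a(r,Y)$, $0\le r\le\ell+c$, such that for all multi-indices $I,J$,
$$\sup_r\|(Y/\rho)^I(\mu^{-1}\partial_{r,Y})^Ja\|_{L^2(\mathbb R^n)}\le C_{IJ}h^{n/4}.$$
Let $\mathcal S':=\{a\in\mathcal S:\partial_ra\in h^{-2\tau}\mathcal S\}$. By Sobolev's inequality, every $a\in\mathcal S$ satisfies
$$|(Y/\rho)^I(\mu^{-1}\partial)^Ja|\le C_{IJ}h^{-n\tau/2}.\tag{3.2}$$
Fix a cutoff $\chi_0\in C_0^\infty(\mathbb R^n)$ equal to $1$ near $0$.

**Lemma 3.1.** *Let $\mathsf Q$ be a complex quadratic form with positive definite real part. There is $a^0\in\mathcal S'$, independent of the potentials, with $a^0(\ell,Y)=e^{-\mathsf Q(Y)/h}$, and there is $a\in\mathcal S'$ with*
$$a(0,\cdot)=a^0(0,\cdot),\qquad a\in a_0+\delta\mathcal S,\qquad a_0:=\exp\Big(-i\int_0^rA^\flat(t,\gamma)(\gamma')\Big)a^0,$$
*such that $L^\flat\big(\chi_0(h^{-1/4}Y)e^{i\Phi/h}a\big)$ is negligible in $C^1$. If two pairs have the same magnetic potential near $\gamma$, their amplitudes can be chosen so that*
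$$a^{(1)}-a^{(2)}\in\frac{ih}{2\kappa}\Big(\int_0^r(q_1-q_2)^\flat(t,\gamma)\Big)a_0+h\delta\mathcal S.\tag{3.3}$$

*Proof.* With $\mathcal E:=\partial_s\Phi+|d\Phi|^2$, the operator $\mathcal L:=h^{-1}e^{-i\Phi/h}L^\flat e^{i\Phi/h}$ equals
$$-\frac{\mathcal E}h+i(\partial_s+2\nabla\Phi)+i\Delta\Phi+h\Delta-2\langle A^\flat,d\Phi\rangle+h\big(2i\langle A^\flat,d\,\cdot\rangle+i\operatorname{div}A^\flat-|A^\flat|^2+q^\flat\big).$$
By Hamilton's equations $\mathcal E=O(|Y|^2)$. On $Y=0$, the vector field $\partial_s+2\nabla\Phi$ equals $2\kappa\partial_r$ in the coordinates $(r,Y)$. Taylor expansion in $Y$ therefore gives $\mathcal L=\mathcal L_A+\mathcal R$, where
$$\mathcal L_A:=\mathcal L_0-2\kappa A^\flat(t,\gamma(r))(\gamma'(r)),\qquad\mathcal L_0:=2i\kappa\partial_r+h^{-1}\mathsf p^w(r,Y,hD_Y)+c(r).$$
Here $\mathsf p^w$ is the Weyl quantization of a real quadratic form, and neither $\mathsf p$ nor $c$ depends on the potentials.

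The terms of $\mathcal R$ are of the types
$$h^{-1}Y^3,\quad Y\partial_r,\quad Y^2\partial_Y,\quad hY\partial_Y^2,\quad h\,\partial\partial_r,\quad h\partial,\quad Y,\quad h,$$
with coefficients whose derivatives of order $j$ are $O(\mu^j)$. We cut $\mathcal R$ off outside a fixed neighborhood of $Y=0$. Each term maps $\mathcal S'$ into $\delta\mathcal S$.

The propagator of $\mathcal L_A$ in $r$ is a bounded scalar multiple of a metaplectic operator. Such an operator is unitary, and conjugates $(Y,hD_Y)$ by the linear Hamiltonian flow, which is bounded [F, Chapter 4]. Since $\mu^{-1}D_Y=hD_Y/\rho$, the propagator preserves the bounds defining $\mathcal S$ that involve no $r$-derivative. The $r$-derivatives are then estimated inductively from the equation, using $\rho^2/h=h^{-2\tau}\le\mu$.

Consequently the solution $a^0$ of $\mathcal L_0a^0=0$ with the stated value at $r=\ell$ lies in $\mathcal S'$. Likewise, for $F\in\mathcal S$, the solution of $\mathcal L_Aa=F$ with $a(0,\cdot)=0$ lies in $\mathcal S'$. Now $\mathcal L_Aa_0=0$. Solving
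$$\mathcal L_Aa_{j+1}=-\mathcal Ra_j,\qquad a_{j+1}(0,\cdot)=0,$$
gives $a_j\in\delta^j\mathcal S'$, and we let $a$ be a long finite sum of the $a_j$. The cutoff produces negligible errors because $\rho h^{-1/4}$ is a positive power of $h$.

In the last statement, the two operators $\mathcal L$ differ by $h(q_1-q_2)^\flat$. Put $a^{(1)}=a^{(2)}+ha'$, and solve $\mathcal L^{(1)}a'=-(q_1-q_2)^\flat a^{(2)}$ with $a'(0,\cdot)=0$ by the same iteration. Its leading term gives (3.3). ∎

### 3.2. Two packets meeting at a point

Let $z=(t,x,\zeta)$, with $x$ near some $K_i$, $(t,x)\in Q$ and $\operatorname{dist}((t,x),\partial Q)\ge h^{\sigma/2}/2$. Write $\zeta=2g(\xi,\cdot)$ and assume $3/4\le|\xi|\le5/4$. For $p\perp\xi$ with $|p|\le p_0$, where $p_0$ is small and fixed, put
$$v_\pm:=\xi\pm p=\kappa\theta_\pm,\qquad|\theta_\pm|=1.$$
We call $(z,p)$ *admissible* if both $(x,\theta_\pm)$ lie in $\mathcal O$. All estimates below are uniform over admissible pairs. Let $\gamma_\pm:=\gamma_{x,\theta_\pm}$, of lengths $\ell_\pm$, and set
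$$\mathsf a_A(p):=\alpha_A(t,x,\theta_+)-\alpha_A(t,x,\theta_-),\qquad\mathsf b_q(p):=\frac{\beta_q(t,x,\theta_+)+\beta_q(t,x,\theta_-)}{2\kappa}.$$

Let $U_+$ be the packet of Lemma 3.1 along $\gamma_+$. Let $U_-$ be the packet along $\gamma_-$ for the reversed coefficients $(-A,q)(t-hs,\cdot)$. With $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[1.1,\infty)$, define
$$U(s,\cdot):=\chi(2\kappa s/b)\,U_+(s,\cdot),\qquad V(s,\cdot):=\chi(-2\kappa s/b)\,\overline{U_-(-s,\cdot)}.$$
Since $h^{1/4}\ll b\ll h^{\sigma/2}$, these functions meet $\partial M$ only near $\gamma_\pm(0)$. Their traces $f$ and $f'$ are supported in $\{s<0\}\times\Gamma$ and $\{s>0\}\times\Gamma$ respectively. The traces do not depend on the potentials, and their $H^3$ norms are $O(h^{-C_n})$.

Write points near $x$ as $x+y$ in the chart. Let $\mathcal W$ be the class of functions $w(s,y)$ supported in $|(s,y)|\le b^{1/2}$ and satisfying
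$$|\partial^Jw|\le C_{J,l}\,\mu^{|J|}(1+|(s,y)|/\rho)^{-l}\quad\text{for all }J,l.$$
Gaussians are tacitly cut off to this set, at a negligible cost.

**Lemma 3.2.** *The forms $\mathsf Q_\pm$ can be chosen, independently of the potentials, so that*
$$
\begin{aligned}
U\overline V\sqrt{\det g}&\in c_0e^{i\zeta\cdot y/h}\big(e^{-i\mathsf a_A}w_0+\delta h^{-n\tau}\mathcal W\big),\\
h(\overline V\nabla U-U\nabla\overline V)\sqrt{\det g}&\in c_0e^{i\zeta\cdot y/h}\big(2ip\,e^{-i\mathsf a_A}w_0+\delta h^{-n\tau}\mathcal W\big).
\end{aligned}
$$
*Here $w_0:=e^{-(|y|^2/2+c_1s^2)/h}$. The numbers $c_0,c_1$ do not depend on the potentials, and $|c_0|$, $|c_1|$, $\operatorname{Re}c_1$ are bounded above and below.*

*For two pairs with the same $A$ near $\gamma_\pm$, the differences of the left-hand sides have the same form, with $e^{-i\mathsf a_A}$ replaced by $ih\mathsf b_{q_1-q_2}e^{-i\mathsf a_A}$ and $\delta$ replaced by $h\delta$.*

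*Proof.* The two space-time curves cross at the origin with independent tangents $\mathbf v_\pm=(1,\pm2v_\pm)$. By (3.2), products of amplitudes of class $\mathcal S$ therefore lie in $h^{-n\tau}\mathcal W$.

The phase of $U\overline V$ is a constant plus $\zeta\cdot y+\Psi(s,y)+O(|(s,y)|^3)$, with $\Psi$ a real quadratic form. Each of the following operations changes the product by an element of $\delta h^{-n\tau}\mathcal W$:

- dropping the cubic part of the phase;
- replacing each amplitude by its leading term, frozen at $r=\ell_\pm$;
- replacing the transverse coordinates $Y$ of the two packets by their linear parts $\pi_\pm$;
- freezing $\sqrt{\det g}$ and the gradients of the phases, and discarding $h\nabla$ of the amplitudes.

It remains to arrange that
$$\mathsf Q_+\circ\pi_++\mathsf Q_-\circ\pi_-=\mathsf H:=|y|^2/2+c_1s^2+i\Psi,$$
where $\ker\pi_\pm=\mathbb R\mathbf v_\pm$. Take $c_1:=2v_+\cdot v_--i\Psi(\mathbf v_+,\mathbf v_-)$, with the Euclidean product of the chart. Its real part is positive for small $p_0$, and $\mathsf H(\mathbf v_+,\mathbf v_-)=0$.

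Complete $\mathbf v_+,\mathbf v_-$ to a basis orthogonal for $\operatorname{Re}\mathsf H$, with coordinates $z_1,\dots,z_{n+1}$. Then $\mathsf H$ has no $z_1z_2$ term. Assign the monomials containing $z_2$ to $\mathsf Q_+$ and those containing $z_1$ to $\mathsf Q_-$, and share the others equally. Both forms have positive definite real part.

The statement on differences follows in the same way from (3.3). ∎

## 4. Estimation of the reflected signal

### 4.1. Reduction to a single reflection

**Lemma 4.1.** *For admissible $(z,p)$,*
$$\iint(\Lambda_{A,q}f)\overline{f'}\,dS\,ds=-h^{-2}\iint(RU)\overline V\,d\mathrm{vol}\,ds+O(h^{k+n+3}).$$

*Proof.* Let $u$ and $u^\flat$ be the forward solutions for $L$ and $L^\flat$ with boundary value $f$. Let $v^\flat$ be the backward solution for $L^\flat$ with boundary value $f'$. Their $L^2_sH^1$ norms are $O(h^{-C_n})$.

By Lemma 3.1 and (2.1), up to negligible errors we have $u^\flat=U+u'$ and $v^\flat=V+v'$. Here $u'$ and $v'$ are generated by the derivatives of the time cutoffs, and are supported in $2\kappa s\ge b$ and $2\kappa s\le-b$ respectively. Each application of $Z$ to a packet gains a factor $\rho$. Hence the source of $u'$ satisfies the hypotheses of Lemma 2.1 with $x_*:=\gamma_+(\ell_++b)$.

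We claim that
$$\operatorname{dist}(x_*,\gamma_-(\ell_--r))\ge r,\qquad0\le r\le\ell_-.\tag{4.1}$$
Indeed, the squared distance to $\gamma_-(\ell_--r)$ is uniformly smooth near $x$, since we stay away from the cut locus. Its derivative at $x$ along $\gamma_+$ is $2r\langle\theta_+,\theta_-\rangle\ge r$. Its second derivative is nonnegative when $r$ is below a fixed $r_0>0$, and bounded otherwise. This gives (4.1) for small $b$.

By (4.1), on the part of $\operatorname{supp}V$ where $2\kappa s\ge b$ we have $\operatorname{dist}(\cdot,x_*)\ge2\kappa s-Ch^{1/4}$. So $u'$ and $du'$ are negligible on $\operatorname{supp}V$. By time reversal, $v'$ is negligible on $\operatorname{supp}U$. Therefore $\langle Ru^\flat,v^\flat\rangle-\langle RU,V\rangle$ is negligible, the brackets denoting the space-time scalar product.

Green's formula on $\{s>0\}$ shows that $\langle\Lambda_{A^\flat,q^\flat}f,f'\rangle$ has the same modulus as $h^{-1}\int u^\flat(0)\overline{v^\flat(0)}$. This is negligible by Lemma 3.2, because each integration by parts against $e^{i\zeta\cdot y/h}$ gains $h\mu=\rho$.

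Since $f$ and $f'$ have disjoint supports, Green's formula for $u-u^\flat$ and $v^\flat$ gives
$$-h^2\langle(\Lambda_{A,q}-\Lambda_{A^\flat,q^\flat})f,f'\rangle=\langle Ru,v^\flat\rangle=\langle Ru^\flat,v^\flat\rangle+\langle u-u^\flat,Rv^\flat\rangle.$$
Finally $\|u-u^\flat\|\le Ch^{-1}\|Ru^\flat\|$, so the last term is $O(h^{-C_n}\mu^{2(1-m)})$. We conclude by (2.3). ∎

### 4.2. The reflection formula

Put $\rho':=h^{1/2-2\tau}$ and define the local maximal functions
$$\mathcal M_la(z):=\sup\{|T_ha(t',x',\zeta')|:\ |t'-t|\le lh^{5/4},\ |(x',\zeta')-(x,\zeta)|\le l\rho'\}.$$
At the points considered, the way $a$ is extended outside $Q$ has a negligible effect on $T_ha$. For $w\in\mathcal W$, set
$$[a,w]:=c_nh^{-3n/4}\Big(\frac{c_1}{\pi h}\Big)^{1/2}\iint a(t+hs,x+y)e^{i\zeta\cdot y/h}w(s,y)\,dy\,ds.$$

**Lemma 4.2.** *Let $a$ be bounded in $C^m$ and let $w\in\mathcal W$. Then $[a^\flat,w]$ is negligible, and*
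$$|[a,w]|\le Ch^{-3n\tau}\mathcal M_1a(z)+Ch^{k+3},\tag{4.2}$$
$$|[a,w_0]-T_ha(z)|\le Ch^{1/4}\mathcal M_1a(z)+Ch^{k+3}.\tag{4.3}$$
*Moreover, for $j\in\{k,k+1\}$ and every $h$-cell $\mathcal C$,*
$$\|\mathcal M_la\|_{L^2(\mathcal C)}\le C_lh^{j-2n\tau}\|a\|_{H^j(Q)}.\tag{4.4}$$

*Proof.* The first claim follows by integration by parts in $y$.

For (4.2), times $|s|>h^{1/4}$ contribute negligibly. At fixed $s$, use the isometry to write the $y$-integral as the scalar product of $T_ha$ with the FBI transform of $e^{-i\zeta\cdot y/h}\overline w$. By decay and integration by parts, the latter is negligible outside the ball of radius $\rho'$ about $(x,\zeta)$. Its $L^2$ norm is at most $C\rho^{n/2}(1+|s|/\rho)^{-2}$. The Cauchy–Schwarz inequality thus produces the factor
$$h^{-3n/4-1/2}(\rho')^n\rho^{n/2+1}\le h^{-3n\tau}.$$

Next, $[a,w_0]$ is the integral of $T_ha(t+hs,x,\zeta)$ against a Gaussian in $s$ of integral one and width $h^{1/2}$. So it differs from $T_ha(z)$ by at most $Ch^{3/2}\sup|\partial_tT_ha|$, up to a negligible term, the supremum being over $|t'-t|\le h^{5/4}$. On this interval, interpolation gives
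$$\sup|\partial_tT_ha|\le Ch^{-5/4}\mathcal M_1a+Ch^{5(m-1)/4}\sup|T_h\partial_t^ma|.$$
The last supremum is $O(h^{-n/4})$, and (4.3) follows from (2.3).

The reproducing kernel of the FBI transform has modulus $(2\pi h)^{-n}e^{-|(x,\zeta)-(x',\zeta')|^2/4h}$. Hence, up to a negligible term, the supremum of $|T_ha|^2$ over a ball of radius $l\rho'$ is at most $Ch^{-n}$ times its integral over the concentric ball of radius $(l+1)\rho'$. Combine this with Sobolev's inequality on time intervals of length $h^{5/4}$, and integrate over $\mathcal C$. Up to a negligible multiple of $\|a\|_{H^j}$, we get
$$\|\mathcal M_la\|_{L^2(\mathcal C)}\le Ch^{-2n\tau}\big(\|T_ha\|_{L^2(|\zeta|\ge c)}+h^{5/4}\|T_h\partial_ta\|_{L^2(|\zeta|\ge c)}\big),$$
where $a$ is extended in $H^j$. By Plancherel's theorem, the two norms are at most $Ch^j\|a\|_{H^j}$ and $Ch^{j-1}\|a\|_{H^j}$. ∎

Let $W_l$ be the sum of $\mathcal M_la$ over $a=q_1$, $a=q_2$, and the components $a$ of $h^{-1}A_1$ and $h^{-1}A_2$. Define the *reflection coefficients*
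$$\mathsf r_j(p):=T_hq_j(z)-2h^{-1}\sum_{i=1}^np^i\,T_h(A_j)_i(z).$$
They are affine functions of $p$. From now on, $\varepsilon:=\|\Lambda_1-\Lambda_2\|$.

**Proposition 4.3.** *Put $\mathsf e:=h^{k+2}+h^{-C_n}\varepsilon$. For admissible $(z,p)$,*
$$\big|e^{-i\mathsf a_{A_1-A_2}(p)}\mathsf r_1(p)-\mathsf r_2(p)\big|\le C\big(h^{1/4}W_1(z)+\mathsf e\big).\tag{4.5}$$
*If $A_1=A_2$ in a fixed neighborhood of $\gamma_\pm$, then, with $q:=q_1-q_2$ and with $A_2$ omitted from $W_1$,*
$$\big|T_hq(z)+ih\,\mathsf b_q(p)\,\mathsf r_1(p)\big|\le C\big(h^{1/4}\mathcal M_1q(z)+h^{5/4}W_1(z)+\mathsf e\big).\tag{4.6}$$

*Proof.* An integration by parts gives
$$h^{-2}\langle RU,V\rangle=\iint iA^\sharp(\overline V\nabla U-U\nabla\overline V)+\big(q^\sharp-2\langle A^\flat,A^\sharp\rangle-|A^\sharp|^2\big)U\overline V.\tag{4.7}$$
Let $S$ be this quantity multiplied by $c_0^{-1}c_nh^{-3n/4}(c_1/\pi h)^{1/2}$. This factor and the boundary data $f,f'$ are the same for both pairs, so Lemma 4.1 yields $|S_1-S_2|\le C\mathsf e$.

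Insert Lemma 3.2 into (4.7). The term $|A^\sharp|^2$ contributes $O(h^{k+2})$ to $S$, by (2.3). In the other terms, Lemma 4.2 lets us replace $A^\sharp,q^\sharp$ by $A,q$. The term containing $A^\flat$ contributes $O(h^{1-4n\tau}W_1+h^{k+2})$. Since $\delta h^{-4n\tau}\le h^{1/4}$, the estimates (4.2) and (4.3) give
$$S_j=e^{-i\mathsf a_{A_j}}\mathsf r_j+O(h^{1/4}W_1+h^{k+2}).$$
This proves (4.5).

When $A_1=A_2$ near $\gamma_\pm$, write
$$\langle R_1U_1,V_1\rangle-\langle R_2U_2,V_2\rangle=h^2\langle q^\sharp U_2,V_2\rangle+\big(\langle R_1U_1,V_1\rangle-\langle R_1U_2,V_2\rangle\big).$$
After normalization, the first term is $e^{-i\mathsf a_{A_1}}T_hq+O(h^{1/4}\mathcal M_1q+h^{k+2})$. By the last part of Lemma 3.2, the second is $ih\mathsf b_qe^{-i\mathsf a_{A_1}}\mathsf r_1+O(h^{5/4}W_1+h^{k+2})$. This proves (4.6). ∎

## 5. Proof of the stability estimates (1.2) and (1.3)

### 5.1. Choice of the mirrors

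Take $h$ with $\varrho_h(q_1)\ge c>0$. In every $h$-cell $\mathcal C$, this bound and (4.4) give
$$\|T_hq_1\|_{L^2(\mathcal C)}\ge ch^{k+\tau},\qquad\|W_5+h^k\|_{L^2(\mathcal C)}\le Ch^{k-2n\tau}.$$
Since $(2n+1)\tau\le1/16$, every cell contains a point $z$ where
$$|T_hq_1(z)|\ge c'h^{1/16}\big(W_5(z)+h^k\big).\tag{5.1}$$
We call such points *good*. The corresponding triples $(t,x,\xi/|\xi|)$ are $Ch^{\sigma/2}$-dense in the unit sphere bundle over $[0,T]\times M$.

We call a quantity *small* if it is bounded by $C(h+h^{-k-C_n}\varepsilon)^{c}$ for some $c=c(n,k)>0$.

If $q_1$ is rough, we may assume $\varepsilon$ is below a fixed threshold, since otherwise the estimates follow from the a priori bounds. For $\varepsilon>0$, choose a dyadic $h\asymp\varepsilon^{1/(k+C_n+1)}$. Small quantities are then $O(\varepsilon^{\vartheta})$ with $\vartheta=\vartheta(n,k)>0$. If $\varepsilon=0$ and $q_1$ is weakly rough, let $h\to0$ along a sequence on which $\varrho_h(q_1)\ge c$. Small quantities that do not depend on $h$ then vanish.

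We shall often use interpolation in the following form: on a fixed Lipschitz domain, a function that is small in $L^\infty$ and bounded in $C^{j+1}$ is small in $C^j$. The sign $\approx$ means equality up to a small quantity.

### 5.2. The magnetic potential

Put $A:=A_1-A_2$, $\alpha:=\alpha_A$ and $\mathsf a:=\mathsf a_A$. At a good point, divide (4.5) by $T_hq_1(z)$. By (5.1) the right-hand side becomes small. The case $p=0$ gives $T_hq_2/T_hq_1\approx1$. Hence, for two complex linear forms $l_1,l_2$ on $\xi^\perp$,
$$e^{-i\mathsf a(p)/2}(1+l_1(p))\approx e^{i\mathsf a(p)/2}(1+l_2(p)),\qquad|p|\le p_0.$$
The function $\mathsf a$ is odd. Subtracting the same relation at $-p$, we obtain
$$2i\sin(\mathsf a(p)/2)\approx(l_1-l_2)(p)\cos(\mathsf a(p)/2).$$
We have $|\mathsf a|\le1$ for small $p_0$. Thus $\tan(\mathsf a/2)$ agrees with a real linear form in $p$, up to a small error.

For an orthonormal pair $(\omega,e)$ in $T_xM$, let
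$$G(\psi):=\alpha(t,x,\omega\cos\psi+e\sin\psi),\qquad B:=G'.$$
Take $\omega=\xi/|\xi|$ and $p=|\xi|\tan\psi\,e$. On a fixed interval around $0$ we get
$$\tfrac12\big(G(\psi)-G(-\psi)\big)\approx\arctan(\lambda\tan\psi),\tag{5.2}$$
for a real number $\lambda$, which is bounded because $|\mathsf a|\le1$. The derivatives of orders $1,3,5$ of the right-hand side at $0$ are
$$\lambda,\qquad2\lambda-2\lambda^3,\qquad16\lambda-40\lambda^3+24\lambda^5.$$
By interpolation, at $\psi=0$,
$$B''\approx2B-2B^3,\qquad B''''\approx16B-40B^3+24B^5.\tag{5.3}$$

All terms in (5.3) are Lipschitz functions of $(t,x,\omega,e)$. By the density of good points, (5.3) holds on all of $[0,T]\times\mathcal O$, after shrinking $\mathcal O$. Rotating $(\omega,e)$ and shrinking again, we see that it holds for all $\psi$ in a fixed interval. We may therefore differentiate the first relation twice:
$$B''''\approx(2-6B^2)B''-12BB'^2\approx4B-16B^3+12B^5-12BB'^2.$$
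Comparison with the second relation yields
$$B\big((1-B^2)^2+B'^2\big)\approx0.\tag{5.4}$$

In particular $|B|(1-B^2)^2$ is small, so $|B|$ never takes the value $1/2$. Now move $(x,\omega)$ backward along $\gamma_{x,\omega}$, transporting $e$ in parallel. The quantity $B(0)$ varies continuously, and it vanishes on reaching $\Gamma$, where $\alpha=0$. Thus $|B|<1/2$ throughout, and (5.4) gives $B\approx0$. In other words, the derivative of $\alpha$ in $\theta$ is small on $[0,T]\times\mathcal O$.

Let $\theta_0(x)$ be the gradient of the distance to $\gamma_0(-c)$, with $c>0$ small. It is smooth near $\gamma_0$. On a small neighborhood $O$ of $\gamma_0$ in $M$, define
$$\phi(t,x):=\alpha(t,x,\theta_0(x)).$$
This function vanishes on $\Sigma$ near $\gamma_0(0)$. In coordinates with $\theta_0=\partial_r$ and $\Gamma=\{r=0\}$, it reads $\int_0^rA(\partial_r)\,dr$. It is therefore bounded in $H^{k+1}((0,T)\times O)$.

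For $\theta$ in a fixed cap around $\theta_0(x)$ we have $\alpha-\phi\approx0$. By interpolation and (3.1),
$$(A-d\phi)(\theta)=X(\alpha-\phi)\approx0.$$
These directions span $T_xM$. Interpolating once more, we conclude that
$$\|A_1-A_2-d\phi\|_{C^1((0,T)\times O)}\le C\varepsilon^{\vartheta_1},\qquad\vartheta_1=\vartheta_1(n,k)\in(0,1].\tag{5.5}$$

### 5.3. The electric potential

Choose cutoffs $\chi',\chi''$ supported in $O$, with $\chi''=1$ near $\gamma_0$ and $\chi'=1$ near $\operatorname{supp}\chi''$. Put
$$\tilde A:=A_2+d(\chi'\phi),\qquad q_3:=q_2-\chi'\partial_t\phi,\qquad A_3:=\tilde A+\chi''(A_1-\tilde A).$$
Then $A_3$ and $q_3$ are bounded in $H^k$, hence in $C^m$, and $A_3=A_1$ near $\gamma_0$.

Replace $\Gamma$ by a small neighborhood of $\gamma_0(0)$ in $\Gamma$. Gauge invariance, (2.2) and (5.5) give $\|\Lambda_1-\Lambda_3\|\le C\varepsilon^{\vartheta_1}$. After shrinking $\mathcal O$, we may apply (4.6) and Section 5.1 to the pairs $(A_1,q_1)$ and $(A_3,q_3)$. Here $\varepsilon$ is replaced by $C\varepsilon^{\vartheta_1}$, a new $h$ is chosen accordingly, and $W_l$ involves only $A_1,q_1,q_3$.

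Let $q:=q_1-q_3$. Applying (4.6) with $p=0$ at all points near $z$ gives
$$\mathcal M_lq(z)\le C\big(h^{1/4}\mathcal M_{l+1}q(z)+hW_{l+1}(z)+\mathsf e\big),\qquad1\le l\le4.$$
Since $\mathcal M_5q\le W_5$, it follows that $\mathcal M_1q\le C(hW_5+\mathsf e)$. The right-hand side of (4.6) is therefore $O(h^{5/4}W_5+\mathsf e)$.

The function $\mathsf b_q$ is even, and $\mathsf r_1(p)+\mathsf r_1(-p)=2T_hq_1(z)$. Average (4.6) over $\pm p$ and subtract the case $p=0$. This eliminates $T_hq$ and leaves
$$h\,|\mathsf b_q(p)-\mathsf b_q(0)|\,|T_hq_1(z)|\le C\big(h^{5/4}W_5(z)+\mathsf e\big).$$
Hence $\mathsf b_q(p)\approx\mathsf b_q(0)$ at good points.

Now let $G(\psi):=\beta_q(t,x,\omega\cos\psi+e\sin\psi)$. Since $\kappa=|\xi|/\cos\psi$, the last relation reads
$$\tfrac12\big(G(\psi)+G(-\psi)\big)\approx\frac{G(0)}{\cos\psi}.$$
Comparing derivatives of orders two and four at $0$ gives
$$G''\approx G,\qquad G''''\approx5G.$$
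As in Section 5.2, these relations extend to all of $[0,T]\times\mathcal O$, and the first may be differentiated twice. This gives $G''''\approx G$, and hence $G\approx0$.

Thus $\beta_q$ is small. By interpolation and (3.1), $q=X\beta_q$ is small in $C^1$ near $\gamma_0$.

### 5.4. Completion of the proof

Near $\gamma_0$ we have
$$\mathcal A_1-\mathcal A_2-d_{t,x}\phi=(A_1-A_2-d\phi)-q\,dt.$$
So (1.3) follows from (5.5) and Section 5.3. Applying $d_{t,x}$, and covering $K$ by finitely many neighborhoods $O$, gives (1.2). The weakly rough case was included in Section 5.1. Theorem 1.1 is proved. ∎

## 6. Proofs of Theorem 1.2 and Corollary 1.3

### 6.1. Almost every potential is rough

Let $z=(t,x,\zeta)$ lie in an $h$-cell. By duality,
$$\mathbb E|T_h\mathfrak q(z)|^2=\sup_{a\ne0}\frac{|T_ha(z)|^2}{\|a\|_{H^{k'}}^2}.$$
Test with
$$a(t',x+y)=\eta\Big(\frac{t'-t}h,\frac y{\sqrt h}\Big)e^{-i\zeta\cdot y/h},$$
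where $\eta\ge0$ is a bump function with $\eta(0)=1$. Then $|T_ha(z)|\asymp h^{-n/4}$ and $\|a\|_{H^{k'}}^2\le Ch^{1+n/2-2k'}$. Hence $\mathbb E|T_h\mathfrak q(z)|^2\ge c'h^{2k+\sigma}$.

The real or the imaginary part of $T_h\mathfrak q(z)$ is thus a Gaussian variable of variance at least $c'h^{2k+\sigma}/2$. For $q:=q_0+c\,\mathfrak q$, this implies
$$\mathbb P\big(|T_hq(z)|\le h^{k+(2n+3)\sigma}\big)\le Ch^{(2n+2)\sigma}.$$
Consider the set of $z$, in the union of all cells, where this event occurs. Its expected measure is $O(h^{(2n+2)\sigma})$, whereas a cell has volume of order $h^{(2n+1)\sigma}$. By Markov's inequality, with probability at least $1-Ch^\sigma$ its measure is less than half that of a cell. In that case every cell satisfies
$$\|T_hq\|_{L^2(\mathcal C)}\ge c''h^{k+(3n+4)\sigma},$$
so that $\varrho_h(q)\ge c''h^{-n\sigma}$. By the Borel–Cantelli lemma, $\varrho_h(q)\to\infty$ almost surely.

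Each $\varrho_h$ is continuous on $H^k(Q)$, so the rough potentials form a Borel set, which is therefore prevalent. The $G_\delta$ set
$$\bigcap_J\bigcup_{j\ge J}\{\varrho_{2^{-j}}>1\}$$
consists of weakly rough potentials. It is dense, since $q_0$ and $c$ are arbitrary. Theorem 1.2 is proved. ∎

### 6.2. Proof of Corollary 1.3

In case (a), a segment from a point of $\Gamma$ to any other point of $M$ has its relative interior in $M^\circ$, and it is transversal to $\partial M$ wherever it meets it. So every point is visible.

In case (b), join $x$ to $\partial M$ by a shortest geodesic, which is normal to $\partial M$. Prolonged slightly outside $M$, it is still minimizing in $N$, because any competing path must meet $\partial M$. Its original endpoints are thus not cut points of each other, and it is a line of sight.

In both cases Theorems 1.1 and 1.2 apply with $K=M$.

Under the additional normalization, $A:=A_1-A_2$ satisfies $\|\nabla A\|_{L^2}=\|dA\|_{L^2}$ at each time, by integration by parts. By (1.2), Poincaré's inequality and interpolation, $\|A\|_{C^1(Q)}\le C\varepsilon^{\vartheta'}$. The $dt$ component of (1.2) then bounds $d(q_1-q_2)$. At the foot of a line of sight $\partial_t\phi=0$, so (1.3) bounds $q_1-q_2$ at that point for all times. Integrating in $x$ finishes the proof. ∎

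## 7. Proof of Theorem 1.4

### 7.1. Generic unique continuation

Recall that coefficients are extended to $(0,T)\times N$. We say that $(A,q)$ has property (UC) if the following holds for every connected open set $O\subset N$: any solution $u\in L^2(0,T;H^1_{\rm loc}(O))$ of $P_{A,q}u=0$ that vanishes on $(0,T)\times\omega$, for some nonempty open $\omega\subset O$, vanishes identically.

By [FLL, Theorem 1.5], property (UC) holds when the lower order coefficients are of Gevrey class 2 in time with values in $L^\infty_{\rm loc}$. We need only coefficients polynomial in $t$, a case that goes back to Tataru, Robbiano–Zuily and Hörmander.

**Lemma 7.1.** *Property (UC) holds on a residual subset of $\mathcal X$.*

*Proof.* By connectedness, it suffices to consider pairs $\omega\subset O$ from a countable base of balls, and solutions in $L^2(0,T;H^1(O))$. Fix such a pair, an integer $j\ge1$, and a function $\psi$ from a countable dense subset of $L^2((0,T)\times O)$.

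Consider the set of $(A,q)$ that admit a solution of norm at most one, vanishing on $(0,T)\times\omega$, with $|\langle u,\psi\rangle|\ge1/j$. This set is closed, by weak compactness and because convergence in $\mathcal X$ implies $C^1$ convergence of the extended coefficients. It contains no pair that is polynomial in $t$, and such pairs are dense. So it is nowhere dense. Every pair without (UC) lies in one of these countably many sets. ∎

Let $\mathcal G$ be the residual set of pairs $(A,q)$ that have (UC) and for which $q$ is weakly rough.

### 7.2. Propagation of the gauge

Let $(A_1,q_1)\in\mathcal G$ and $\Lambda_1=\Lambda_2$. Apply (1.3) to a line of sight of length zero. After a gauge transformation of the second pair that is trivial on $\Sigma$, we may assume $\mathcal A_1=\mathcal A_2$ on $(0,T)\times O_0$. Here $O_0:=D_0\cap M^\circ$, where $D_0$ is a small ball centered on $\Gamma$ with $\Gamma_0:=D_0\cap\partial M\subset\Gamma$.

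This transformation preserves $\mathcal X$. Indeed, $d_{t,x}\phi=\mathcal A_1-\mathcal A_2$ implies that both $\phi$ and $d\phi$ are in $H^{k+1}$. The same remark applies to the gauge transformation made below.

Call a connected open set $O$, with $O_0\subset O\subset M^\circ$, *matched* if there is a function $\Theta$ of modulus one on $(0,T)\times O$ such that
$$-i\overline\Theta\,d_{t,x}\Theta=\mathcal A_1-\mathcal A_2,\qquad\Theta=1\text{ on }(0,T)\times O_0.$$
Then $P_2\Theta=\Theta P_1$ on $O$.

**Step 1: solutions correspond on matched sets.** A solution of $P_1w=0$ on $O$ with zero Cauchy data on $\Gamma_0$ extends by zero to a solution on $O\cup D_0$. It therefore vanishes, by (UC).

Let $u_j^f$ and $v_j^f$ be the forward and backward solutions with boundary value $f\in C_0^\infty((0,T)\times\Gamma)$. The DN maps agree, and so do their adjoints. Hence
$$u_2^f=\Theta u_1^f,\qquad v_2^f=\Theta v_1^f\quad\text{on }(0,T)\times O.\tag{7.1}$$
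Let $F$ be a source as in (2.1), compactly supported in $O$ with respect to $x$. Green's formula and the second identity in (7.1) show that $\mathbf G_2(\Theta F)$ and $\mathbf G_1F$ have the same Neumann data on $\Gamma_0$. Therefore
$$\mathbf G_2(\Theta F)=\Theta\,\mathbf G_1F\quad\text{on }(0,T)\times O.\tag{7.2}$$

**Step 2: gauges agree on overlaps.** Fix $f\ne0$. By (UC), $u_1^f$ vanishes on no cylinder $(0,T)\times\omega$. On a component of the intersection of two matched sets, the ratio of the two gauges is constant. By (7.1) this constant is one. So there is a largest matched set, which we denote by $O$.

**Step 3: the largest matched set is $M^\circ$.** Suppose that $x\in\partial O\cap M^\circ$. Take a small geodesic ball $D'\Subset M^\circ$ containing $x$ and centered at a point of $O$, and a concentric ball $D\Subset O\cap D'$. Near $\overline D$ write $\Theta=e^{i\phi}$, cut $\phi$ off, and apply this gauge transformation to the second pair. We obtain a pair $(A_3,q_3)\in\mathcal X$ that equals $(A_1,q_1)$ near $\overline D$. By (7.2), $\mathbf G_3F=\mathbf G_1F$ near $\overline D$ whenever $F$ is supported in $\overline D$.

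We claim that the DN maps of these two pairs on $M\setminus D$, with patch $\partial D$, coincide. Let $u$ solve (1.1) on $M\setminus D$ for $P_1$, with data supported on $\partial D$. Extend it into $D$ as $\tilde u\in C^2_tH^2$, by an extension operator acting in $x$, and put $F:=P_1\tilde u$. Then $\tilde u=\mathbf G_1F$. The function $\mathbf G_3F$ solves the homogeneous equation for $P_3$ outside $D$, and has the same Cauchy data as $u$ on $\partial D$. This proves the claim.

The potential $q_1$ is weakly rough on $M\setminus D$, since the cells of that domain are cells of $M$. Every point of $D'\setminus D$ is visible from $\partial D$ along a radius. By Theorem 1.1, $\mathcal F_1=\mathcal F_3=\mathcal F_2$ on $(0,T)\times D'$.

By Poincaré's lemma, $\Theta|_{D}$ extends to a gauge $\Theta'$ on $D'$ with $P_2\Theta'=\Theta'P_1$. By (UC), $u_2^f=\Theta'u_1^f$ on $D'$. As in Step 2, it follows that $\Theta'=\Theta$ on $O\cap D'$. Thus $O\cup D'$ is matched, contradicting the maximality of $O$.

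Hence $O=M^\circ$. The equation for $\Theta$ shows that it extends to a $C^2$ function on $\overline Q$. Taking boundary values in (7.1) gives $f=\Theta f$ for all $f$, so $\Theta=1$ on $(0,T)\times\Gamma$. This completes the proof of Theorem 1.4. ∎
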